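\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Vol}{{\rm Vol}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\Rc}{\mathring{R}}
\newcommand{\Wc}{\mathring{W}}
\newcommand{\D}{D\!\!\!\!/\,}

\begin{document}
\title[Conical comparison for Poincar\'e-Einstein manifolds]{Conical comparison for Poincar\'e-Einstein manifolds and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare a Poincar\'e-Einstein manifold with the hyperbolic cone over its conformal infinity. In dimension four, this gives the sharp bound $V\leq\frac23(\Y/6)^{3/2}$ for the renormalized volume in terms of the Yamabe invariant $\Y\geq0$ of the boundary alone. In any dimension $n+1\geq4$, we prove that if the conformal infinity is Einstein, then either the manifold is the hyperbolic space or $n-1$ is an $L^2$ eigenvalue of its Einstein operator. For boundaries of non negative Yamabe type, a curvature gap of the optimal order $n^2$ follows. It applies to boundaries with a twistor spinor, without any spin assumption on the interior, and to the Hawking-Page cylinders.
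\end{abstract}

\maketitle

\section{Introduction}

Let $(M,h)$ be a closed $n$-dimensional manifold with $Ric_h=(n-1)h$. The hyperbolic cone
\[
\big((0,\infty)\times M,\ dt^2+\sinh^2t\,h\big)
\]
satisfies $Ric=-ng$ and has $(M,[h])$ as conformal infinity. Its vertex is a smooth point only when $(M,h)$ is the round sphere. If $h$ merely has scalar curvature $n(n-1)$, the cone is no longer Einstein, but it is still a natural model. The purpose of this paper is to measure how far a smooth Poincar\'e-Einstein manifold $(X^{n+1},g_+)$ with the same conformal infinity is from it.

This is part of the general problem of reading the geometry of $(X,g_+)$ off its boundary. When the Yamabe invariant $\Y$ of the boundary is non negative, the boundary is connected \cite{WittenYau,CaiGalloway} and the bottom of the spectrum is $n^2/4$ \cite{Lee95}. Moreover, $\Y$ bounds the volume of geodesic balls from below \cite{LiQingShi}. In dimension four, Chang, Qing and Yang \cite{ChangQingYang} showed that the renormalized volume then satisfies $V\leq4\pi^2/3$. Raulot \cite{Raulot} refined this to
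\begin{equation}\label{RaulotBound}
V(X,g_+)\leq\tfrac23\,\mathcal{E}^3,
\end{equation}
where $\mathcal{E}$ is the Escobar invariant of the compactification, which depends on the interior. He also gave a new proof of a theorem of Hijazi and Montiel \cite{HijaziMontiel}: a \emph{spin} Poincar\'e-Einstein manifold whose boundary carries a twistor spinor is the hyperbolic space.

Our first result (Theorem \ref{ReVol}) removes the interior from (\ref{RaulotBound}). In dimension four, if $\Y\geq0$, then
\begin{equation}\label{IntroBound}
V(X,g_+)\leq\frac23\Big(\frac{\Y}{6}\Big)^{3/2},
\end{equation}
with equality only for the hyperbolic space. The right-hand side is the renormalized volume of the cone over a Yamabe metric. This inequality implies (\ref{RaulotBound}), and it implies the estimate of \cite{Raulot} for the boundary Dirac operator without requiring $X$ to be spin. The proof runs the Heintze-Karcher argument \cite{HeintzeKarcher} inwards from infinity. The use of the Riccati equation from infinity is due to Witten and Yau \cite{WittenYau} and to Cai and Galloway \cite{CaiGalloway}. A Ricci-flat counterpart of (\ref{IntroBound}) was proved by Biquard and Hein \cite{BiquardHein}.

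Our second result (Theorem \ref{Eigen}) deals with Einstein boundaries. The spin assumption in the theorem of Hijazi and Montiel cannot be dropped, since a flat torus with its parallel spinors bounds the AdS soliton. We show that a spectral statement survives in general. If the conformal infinity contains an Einstein metric, of any sign, and if $X$ is not the hyperbolic space, then \emph{the number $n-1$ is an $L^2$ eigenvalue of the Einstein operator $\nabla^*\nabla-2\Rc$}. When $\Y\geq0$, this forces the Weyl curvature of $X$ to be of size at least $(n^2-4n-4)/8$ somewhere (Corollary \ref{Gap}). The same holds for every filling of $\mathbb{S}^1\times\mathbb{S}^{n-1}$ which is not of constant curvature.

The eigentensor is the trace free Hessian of the eigenfunction introduced by Lee \cite{Lee95} and used by Qing \cite{Qing}. The analogous tensor on Ricci-flat ALE spaces appears in \cite{BiquardHein}, where it is a zero mode. On constant curvature spaces, the operator $u\mapsto\nabla^2u-ug$ is known in physics as the gauge transformation of partially massless gravitons \cite{DeserWaldron}.

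Let us also say what is not proved here. Fillings of positive conformal classes on $\mathbb{S}^3$ were recently constructed in \cite{Loren,MWYZ}. Our results are necessary conditions only. They do not decide the existence problem for classes of negative Yamabe type, and they do not classify the fillings of $\mathbb{S}^1\times\mathbb{S}^{n-1}$.

\section{A volume formula}\label{VolumeFormula}

Throughout, $X$ is the interior of a compact connected manifold $\overline{X}$ of dimension $n+1\geq4$ with boundary $M$, and $Ric_{g_+}=-ng_+$. We assume that $\rho^2g_+$ extends to a smooth metric on $\overline{X}$ for some defining function $\rho$. By \cite{CDLS} this is no restriction for a $C^2$ compactification with smooth conformal infinity, provided that $n$ is odd or that the obstruction tensor vanishes. This covers every situation considered below.

A metric $h$ in the conformal infinity determines a geodesic defining function $r$, for which
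\begin{equation}\label{NormalForm}
g_+=r^{-2}\big(dr^2+h_r\big),\qquad h_0=h,
\end{equation}
near $M$. We use the following facts from \cite{FeffermanGraham,Graham}. The Taylor coefficients of $h_r$ of order less than $n$, and the trace of the coefficient of order $n$, are locally determined by $h$. For $n=3$ one has
\begin{equation}\label{FG3}
h_r=h-r^2\,\mathsf{P}_h+r^3\tau+O(r^4),\qquad\tr_h\tau=0,
\end{equation}
where $\mathsf{P}_h$ is the Schouten tensor. If $Ric_h=(n-1)\kappa h$ on an open set, then $(1-\kappa r^2/4)^2h$ gives an exact solution there, and so
\begin{equation}\label{FGEinstein}
h_r=\Big(1-\frac{\kappa r^2}{4}\Big)^2h+r^n\tau+O(r^{n+1}),\qquad\tr_h\tau=0.
\end{equation}
The renormalized volume $V(X,h)$ is the constant term in the expansion of $\Vol\{r>\varepsilon\}$ in powers of $\varepsilon$ and $\log\varepsilon$. For $n$ odd it does not depend on $h$ and is written $V(X,g_+)$.

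In the rest of this section we fix $\kappa\in\{0,1\}$ and we assume one of the following:
\begin{itemize}
\item[(a)] $n=3$ and $h$ has constant scalar curvature $6\kappa$;
\item[(b)] $Ric_h=(n-1)\kappa h$.
\end{itemize}
The boundary is then connected by \cite{WittenYau,CaiGalloway}. In case (a) we have $\tr_h\mathsf{P}_h=3\kappa/2$. Hence in both cases (\ref{FG3}) and (\ref{FGEinstein}) give
\begin{equation}\label{Density}
\Big(\frac{\det h_r}{\det h}\Big)^{1/2}=\Big(1-\frac{\kappa r^2}{4}\Big)^n+O(r^{n+1}).
\end{equation}

Put $t=\log(2/r)$ near $M$ and $a(t)=r^{-1}-\kappa r/4$. Thus $a=\sinh t$ if $\kappa=1$ and $a=e^t/2$ if $\kappa=0$. The function $a$ is positive on $(t_\kappa,\infty)$, where $t_1=0$ and $t_0=-\infty$.

Fix a large number $T$, and extend $t$ to the compact region bounded by $\Sigma=\{t=T\}$ by setting $t=T-{\rm dist}(\cdot,\Sigma)$. Each $x\in M$ determines a geodesic $\gamma_x$, parametrized by $t$, which is the line $\{x\}\times(0,r_0)$ near infinity. Followed inwards, it realizes the distance to $\Sigma$ down to a finite cut time $c(x)$. Every point of $X$ is of the form $\gamma_x(t)$ with $t\geq c(x)$. The map $(t,x)\mapsto\gamma_x(t)$ is a diffeomorphism from $\{t>c(x)\}$ onto an open set of full measure, on which
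\[
dv_{g_+}=J(t,x)\,dt\,ds_h.
\]
We set $J(t,x)=0$ for $t\leq c(x)$.

\begin{lemma}\label{Comparison}
For all $x\in M$ we have $c(x)\geq t_\kappa$, and $J(t,x)\leq a(t)^n$ for $t>t_\kappa$.
\end{lemma}

\begin{proof}
Fix $x$ and let $j=J^{1/n}$ on $(c(x),\infty)$. Let $A$ be the second fundamental form of the level sets of $t$, and $A^\circ$ its trace free part. Then $\tr A=nj'/j$, and the traced Riccati equation $(\tr A)'=n-|A|^2$ reads
\begin{equation}\label{Riccati}
j''=j-\frac1n|A^\circ|^2j\leq j.
\end{equation}
Since $a''=a$, the function $w=j'a-ja'$ is non increasing on the interval $I=(\max\{c(x),t_\kappa\},\infty)$.

By (\ref{Density}) we have $j/a=1+O(r^{n+1})$. This expansion is smooth in $r$, so that $(j/a)'=O(r^{n+1})$. Therefore $w=a^2(j/a)'=O(r^{n-1})$ tends to zero at infinity, and so $w\geq0$ on $I$. It follows that $j/a$ is non decreasing on $I$ with limit $1$, which gives $j\leq a$ on $I$.

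Finally, if $\kappa=1$ and $c(x)<0$, letting $t\to0$ gives $0<j(0)\leq a(0)=0$, a contradiction.
\end{proof}

By (\ref{Density}) we have $a^n-J=O(r)=O(e^{-t})$, so that the non negative quantity
\[
\mathfrak{d}:=\int_M\int_{t_\kappa}^\infty\big(a(t)^n-J(t,x)\big)\,dt\,ds_h
\]
is finite. Moreover, as $\varepsilon\to0$,
\begin{equation}\label{VolExpansion}
\Vol\{r>\varepsilon\}=\Vol(M,h)\int_{t_\kappa}^{\log(2/\varepsilon)}a(t)^n\,dt-\mathfrak{d}+o(1).
\end{equation}
For $\kappa=0$ the integral on the right is a multiple of $\varepsilon^{-n}$. For $\kappa=1$ its constant term is $V(\Hn,h_{\mathbb{S}})/\omega_n$, where $h_{\mathbb{S}}$ is the round metric on $\mathbb{S}^n$ and $\omega_n$ is its volume. This leads to the main result of this section.

\begin{theorem}\label{Cone}
Assume {\rm(a)} or {\rm(b)}. Then
\[
V(X,h)=\kappa\,\frac{\Vol(M,h)}{\omega_n}\,V(\Hn,h_{\mathbb{S}})-\mathfrak{d},
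\]
where $\mathfrak{d}\geq0$. Moreover $\mathfrak{d}=0$ if and only if $(X,g_+)$ is the hyperbolic space and $(M,h)$ is the unit round sphere.
\end{theorem}

\begin{proof}
The formula is the constant term of (\ref{VolExpansion}), and the sign of $\mathfrak{d}$ comes from Lemma \ref{Comparison}.

Suppose that $\mathfrak{d}=0$. Since $J$ vanishes for $t\leq c(x)$ and $c$ is continuous, we get $c\equiv t_\kappa$. As $c$ is finite, this forces $\kappa=1$. Then $j=\sinh t$ for $t>0$, so $A^\circ=0$ by (\ref{Riccati}), and
\[
g_+=dt^2+\sinh^2t\,h\quad\text{on }\{t>0\}.
\]
The level sets of $t$ are connected and their diameters tend to zero as $t\to0$. Hence $\{t=0\}$ is a single point $p$ and $t={\rm dist}(p,\cdot)$. Because $g_+$ is smooth at $p$, the metric $h$ is the unit round metric and $g_+$ is hyperbolic. The converse is clear.
\end{proof}

\section{Upper bounds for the renormalized volume in dimension $4$}\label{UpperBounds}

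In this section $n=3$ and $M$ is connected. Recall that the Yamabe invariant of the conformal infinity,
\[
\Y=\inf_{h}\ \Vol(M,h)^{-1/3}\int_MR_h\,ds_h,
\]
is attained by a metric of constant scalar curvature \cite{LeeParker}. From
\[
\int_0^T\sinh^3t\,dt=\frac1{12}\cosh3T-\frac34\cosh T+\frac23
\]
we read that $V(\mathbb{H}^4)=\frac23\omega_3=4\pi^2/3$. We then obtain:

\begin{theorem}\label{ReVol}
Let $(X,g_+)$ be a four dimensional Poincar\'e-Einstein manifold whose conformal infinity has Yamabe invariant $\Y\geq0$. Then
\begin{equation}\label{MainIneq}
V(X,g_+)\leq\frac23\Big(\frac{\Y}{6}\Big)^{3/2}.
\end{equation}
Equality occurs if and only if $(X,g_+)$ is isometric to the hyperbolic space. In particular, $V(X,g_+)<0$ when $\Y=0$.
\end{theorem}

\begin{proof}
If $\Y>0$, take a Yamabe minimizer $h$ scaled so that $R_h=6$. Then $\Vol(M,h)=(\Y/6)^{3/2}$, and Theorem \ref{Cone} applies with $\kappa=1$. If $\Y=0$, take $h$ scalar flat and apply Theorem \ref{Cone} with $\kappa=0$, in which case $\mathfrak{d}>0$. The hyperbolic space gives equality because $\Y(\mathbb{S}^3)=6\,\omega_3^{2/3}$.
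\end{proof}

\begin{remark}
It is proved in \cite{Raulot} that $\Y\leq6\,\mathcal{E}^2$ and $\mathcal{E}\geq0$ under the same assumptions, so that (\ref{MainIneq}) implies (\ref{RaulotBound}). Aubin's inequality $\Y\leq\Y(\mathbb{S}^3)$ shows that it also implies the bound $V\leq4\pi^2/3$ of \cite{ChangQingYang}. Bounds on $V$ involving $\Y$ were obtained for even metrics in \cite{GMT}.
\end{remark}

Since the right-hand side of (\ref{MainIneq}) depends on the boundary only, it can be estimated from the topology of the boundary. Loren \cite{Loren} proved that every conformal class on a spherical space form $\mathbb{S}^3/\Gamma$ satisfies $\Y\leq|\Gamma|^{-2/3}\Y(\mathbb{S}^3)$; see also \cite{MWYZ} for lens spaces. We deduce:

\begin{corollary}
Assume that $M$ is diffeomorphic to $\mathbb{S}^3/\Gamma$ with $\Gamma$ non trivial, and that $\Y\geq0$. Then, whatever the topology of $X$,
\[
V(X,g_+)<\frac{4\pi^2}{3|\Gamma|}.
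\]
\end{corollary}

The constant is the renormalized volume of the orbifold $\mathbb{H}^4/\Gamma$. Next, Anderson's formula \cite{Anderson}
\[
8\pi^2\chi(\overline{X})=\frac14\int_X|W|^2\,dv_{g_+}+6V(X,g_+)
\]
turns Theorem \ref{ReVol} into a lower bound for the Weyl energy.

\begin{corollary}
If $\Y\geq0$, then
\[
\frac1{32\pi^2}\int_X|W|^2\,dv_{g_+}\geq\chi(\overline{X})-\Big(\frac{\Y}{\Y(\mathbb{S}^3)}\Big)^{3/2},
\]
with equality only for the hyperbolic space.
\end{corollary}

\section{An eigenvalue of the Einstein operator}\label{EinsteinOperator}

We return to an arbitrary dimension $n\geq3$, and we allow $M$ to be disconnected. On symmetric $2$-tensors, the Einstein operator is
\[
P=\nabla^*\nabla-2\Rc,\qquad(\Rc k)_{ij}=R_{iljm}k^{lm},
\]
with the sign convention $\Rc g_+=Ric_{g_+}$. On trace free and divergence free tensors it is twice the linearization of $g\mapsto Ric_g+ng$.

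Fix a metric $h$ in the conformal infinity. Following \cite{Gover}, we call $\sigma\in C^\infty(M)$ an \emph{almost Einstein scale} if $\nabla^2\sigma+\sigma\mathsf{P}_h$ is pure trace. The metric $\sigma^{-2}h$ is then Einstein wherever $\sigma\neq0$. These functions form a vector space $\mathcal{A}(M)$, which contains a positive function exactly when the conformal infinity contains an Einstein metric.

For $u\in C^\infty(X)$, put
\[
B(u)=\nabla^2u-u\,g_+.
\]
On the hyperbolic cone, $B(\cosh t)=0$. We study what becomes of this identity on a smooth filling.

\begin{lemma}\label{Algebra}
If $\Delta u=(n+1)u$, then $B(u)$ is trace free and divergence free, and $PB(u)=(n-1)B(u)$.
\end{lemma}

\begin{proof}
The trace vanishes by assumption. The Ricci identity gives
\[
{\rm div}\,\nabla^2u=d\Delta u-n\,du=du,
\]
so the divergence vanishes too. On a manifold with $Ric=-ng_+$, the Lichnerowicz commutation formula reads
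\[
\Delta\nabla^2u=\nabla^2\Delta u-2n\nabla^2u-2\Rc\nabla^2u.
\]
Hence $P\nabla^2u=(2n-(n+1))\nabla^2u=(n-1)\nabla^2u$. Likewise $P(ug_+)=(-\Delta u+2nu)g_+=(n-1)ug_+$, and the lemma follows.
\end{proof}

In general $|B(u)|$ only decays like $r$, which is too slow to be square integrable. For almost Einstein scales the decay is much better. Below, $O(r^\delta)$ refers to the $g_+$-norms of a tensor and of all its covariant derivatives.

\begin{lemma}\label{Decay}
For each $\sigma\in\mathcal{A}(M)$ there is a function $u_\sigma$, depending linearly on $\sigma$, such that
\[
\Delta u_\sigma=(n+1)u_\sigma,\qquad u_\sigma=r^{-1}\sigma+O(1),\qquad B(u_\sigma)=O(r^{n-1}).
\]
\end{lemma}

\begin{proof}
Let $L=\Delta-(n+1)$. For $\varphi\in C^\infty(M)$, the normal form (\ref{NormalForm}) gives
\[
L(r^s\varphi)=(s+1)(s-n-1)\,r^s\varphi+O(r^{s+1}).
\]
The coefficient vanishes for $s=-1$ and does not vanish for $s=0,\dots,n-2$. We can therefore find $F\in C^\infty(\overline{X})$, linear in $\sigma$, with $F_{|M}=\sigma$ and such that $\widetilde{u}=F/r$ satisfies $L\widetilde{u}=O(r^{n-1})$. Near any point of $M$, these conditions determine $\widetilde{u}$ modulo $O(r^{n-1})$.

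We claim that $B(\widetilde{u})=O(r^{n-1})$. The tensor $r^3B(\widetilde{u})$ is smooth on $\overline{X}$, and the claim says that it vanishes to order $n$ along $M$. It is therefore enough to check it near each point of a dense subset of $M$. In the interior of $\{\sigma=0\}$, local uniqueness gives $\widetilde{u}=O(r^{n-1})$ and there is nothing to prove.

Consider now a point where $\sigma\neq0$. Changing the sign of $\sigma$, we may assume that $\sigma>0$ there. Near this point, $\widehat{h}=\sigma^{-2}h$ satisfies $Ric_{\widehat{h}}=(n-1)\kappa\widehat{h}$ for a constant $\kappa$. Let $\widehat{r}$ be the local geodesic defining function of $\widehat{h}$, and set
\[
t=-\log\widehat{r},\qquad a=\frac1{\widehat{r}}-\frac{\kappa\widehat{r}}4,\qquad f=\frac1{\widehat{r}}+\frac{\kappa\widehat{r}}4.
\]
Then $f'=a$ and $a'=f$. Write $g_+=dt^2+g_t$. By (\ref{FGEinstein}), the second fundamental form of the level sets of $t$ is $A=(f/a)g_t+O(r^n)$. Consequently
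\[
\nabla^2f=f\,dt^2+aA=f\,g_+ +O(r^{n-1}).
\]
In particular $Lf=O(r^{n-1})$. Since $rf$ is smooth up to $M$ and equals $\sigma$ there, local uniqueness gives $\widetilde{u}=f+O(r^{n-1})$. This proves the claim.

Finally, $L$ is an isomorphism between the H\"older spaces of functions which are $O(r^\delta)$, for every $-1<\delta<n+1$ and every order of differentiability \cite{GrahamLee,Lee06}. Taking $\delta=n-1$, we solve $Lv=-L\widetilde{u}$ with $v=O(r^{n-1})$, and we set $u_\sigma=\widetilde{u}+v$.
\end{proof}

The volume form of $g_+$ is comparable to $r^{-n-1}\,dr\,ds_h$, and $2(n-1)>n$ for $n\geq3$. Thus $B(u_\sigma)$ and its derivatives belong to $L^2$. We are now in a position to prove our second main result.

\begin{theorem}\label{Eigen}
Let $(X,g_+)$ be a Poincar\'e-Einstein manifold of dimension $n+1\geq4$. Then $\sigma\mapsto B(u_\sigma)$ is a linear map from $\mathcal{A}(M)$ to the space of trace free and divergence free $L^2$ solutions of
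\[
Pk=(n-1)k.
\]
If the conformal infinity contains an Einstein metric, then either $(X,g_+)$ is isometric to the hyperbolic space or $n-1$ is an $L^2$ eigenvalue of $P$.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas \ref{Algebra} and \ref{Decay}. For the second one, take $\sigma\in\mathcal{A}(M)$ positive, let $u=u_\sigma$, and suppose that $B(u)=0$. Since $u$ tends to $+\infty$ at infinity, it has a minimum at some point $p$. Along every unit speed geodesic $\gamma$ starting at $p$ we have $(u\circ\gamma)''=u\circ\gamma$, and hence $u(\gamma(s))=u(p)\cosh s$.

It follows that $u(p)>0$ and that $u=u(p)\cosh d_p$, where $d_p$ is the distance to $p$. So $d_p$ is smooth away from $p$, and $B(u)=0$ becomes
\[
\nabla^2d_p=\coth d_p\,\big(g_+-dd_p\otimes dd_p\big).
\]
In polar coordinates at $p$, this integrates to $g_+=ds^2+\sinh^2s\,h_{\mathbb{S}}$.
\end{proof}

The eigenvalue $n-1$ is small compared with $n^2/4$, so its presence requires large curvature. Let $\mu(x)$ be the largest eigenvalue of $\Wc$ on trace free symmetric $2$-tensors at $x$, where $W$ is the Weyl tensor of $g_+$. Let $K$ denote the sectional curvature.

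\begin{corollary}\label{Gap}
Let $(X,g_+)$ be a Poincar\'e-Einstein manifold of dimension $n+1\geq4$, and assume one of the following:
\begin{itemize}
\item[(i)] the conformal infinity contains an Einstein metric of non negative scalar curvature, and $X$ is not the hyperbolic space;
\item[(ii)] the conformal infinity is a Riemannian product $\mathbb{S}^1\times\mathbb{S}^{n-1}$, with a circle of any length, and $g_+$ does not have constant curvature.
\end{itemize}
Then $n-1$ is an $L^2$ eigenvalue of $P$, and
\begin{equation}\label{GapIneq}
\sup_X\mu\geq\frac{n^2-4n-4}{8},\qquad\sup_XK\geq\frac{n^2-12n+4}{8(n-1)}.
\end{equation}
In particular, for $n\geq12$ no such manifold has non positive sectional curvature.
\end{corollary}

\begin{proof}
In case (i) the eigenvalue is given by Theorem \ref{Eigen}. In case (ii), write $h=d\theta^2+h'$, where $h'$ is the unit round metric on $\mathbb{S}^{n-1}\subset\mathbb{R}^n$. Then $\mathsf{P}_h=\frac12(h'-d\theta^2)$, and the coordinate functions $x_1,\dots,x_n$ satisfy $\nabla^2x_i=-x_ih'$. They thus belong to $\mathcal{A}(M)$.

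Suppose that $B(u_{x_i})=0$ for all $i$. Differentiating this equation and using the Ricci identity gives $W(\nabla u_{x_i},\cdot,\cdot,\cdot)=0$. Near $M$ we have
\[
r\,du_{x_i}=\frac{dx_i}{1}-x_i\frac{dr}{r}+O(r),
\]
so in the $g_+$-norm the forms $r\,du_{x_i}$ need not be independent to leading order. We therefore use the exact structure $u_{x_i}=F_i/r+O(r^{n-1})$ from the proof of Lemma \ref{Decay}, with $F_i$ smooth on $\overline{X}$ and equal to $x_i$ on $M$. After a rotation of $\mathbb{R}^n$, a given boundary point $q$ satisfies $x_1(q)=1$ and $x_i(q)=0$ for $i\geq2$. Along the normal line through $q$ we then have $r\,du_{x_1}=-dr/r+O(r)$. For $i\geq2$, the component of $du_{x_i}$ tangent to the level sets of $r$ is $r^{-1}dx_i+O(r)$, and its normal component is $O(1)$. The forms $r^{-1}dx_2,\dots,r^{-1}dx_n$ and $dr/r$ are asymptotically orthonormal, so $du_{x_1},\dots,du_{x_n}$ are linearly independent near $M$. An algebraic curvature tensor in dimension $n+1$ which annihilates an $n$-dimensional subspace is zero. Hence $W$ vanishes near $M$, and everywhere by the analyticity of Einstein metrics. This is excluded, so some $B(u_{x_i})$ is non zero.

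In both cases the Yamabe invariant of the boundary is non negative, so the bottom of the spectrum of $-\Delta$ is $n^2/4$ by \cite{Lee95}. On trace free tensors we have $\Rc k=\Wc k+k$. If $k$ is the eigentensor found above, an integration by parts and the Kato inequality give
\begin{align*}
(n-1)\int_X|k|^2&=\int_X|\nabla k|^2-2|k|^2-2\langle\Wc k,k\rangle\\
&\geq\Big(\frac{n^2}4-2-2\sup_X\mu\Big)\int_X|k|^2.
\end{align*}
This is the first inequality in (\ref{GapIneq}).

For the second one we recall a classical estimate \cite[12.71]{Besse}. Diagonalize a trace free tensor $k$ with eigenvalues $\lambda_i$, and let $w_{ij}=K_{ij}+1$ and $b=\sup_XK+1$. The numbers $c_{ij}=b-w_{ij}$ are non negative, and $\sum_{j\neq i}c_{ij}=nb$. Therefore
\[
\langle\Wc k,k\rangle=\sum_{i\neq j}w_{ij}\lambda_i\lambda_j=-b|k|^2-\sum_{i\neq j}c_{ij}\lambda_i\lambda_j\leq(n-1)b\,|k|^2.
\]
Thus $\mu\leq(n-1)b$, which concludes the proof.
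\end{proof}

\begin{remark}
The order $n^2$ of the first bound in (\ref{GapIneq}) is optimal. The AdS soliton
\[
\frac{d\varrho^2}{U}+U\,d\theta^2+\varrho^2h_{\mathbb{T}^{n-1}},\qquad U=\varrho^2-\varrho^{2-n},\quad\varrho\geq1,
\]
has a flat torus as conformal infinity. In the obvious orthonormal frame its Weyl tensor is diagonal, and $\sum_j|w_{ij}|\leq(n-1)(n-2)$ for each $i$. Hence $\mu\leq(n-1)(n-2)$. Case (ii) applies in particular to the black holes of Hawking and Page \cite{HawkingPage}, but it assumes no symmetry of the filling.
\end{remark}

\section{Applications to Dirac operators}\label{Dirac}

In this last section only the boundary is assumed to be spin. In particular, its spin structure is not required to extend to $X$.

On a closed spin three-manifold $(M,h)$, Hijazi's inequality \cite{Hijazi} states that every eigenvalue $\lambda$ of the Dirac operator $\D_h$ satisfies
\[
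\lambda^2\,\Vol(M,h)^{2/3}\geq\frac38\,\Y.
\]
When $\Y\geq0$ this gives $|\lambda|^3\Vol(M,h)\geq\frac{27}8(\Y/6)^{3/2}$. Combining it with Theorem \ref{ReVol}, we get the following statement, which was proved in \cite{Raulot} for spin manifolds $X$ and for the induced spin structure.

\begin{corollary}
Let $(X,g_+)$ be a four dimensional Poincar\'e-Einstein manifold with $\Y\geq0$. For every spin structure on $M$, every metric $h$ in the conformal infinity and every eigenvalue $\lambda$ of $\D_h$, we have
\[
|\lambda|^3\,\Vol(M,h)\geq\frac{81}{16}\,V(X,g_+).
\]
If equality occurs, then $(X,g_+)$ is the hyperbolic space.
\end{corollary}

Finally, suppose that $M$ is connected and that the conformal infinity carries a non trivial twistor spinor. By a theorem of Lichnerowicz (see \cite{BFGK}), it then contains a metric with a real Killing spinor or a parallel spinor. Such a metric is Einstein with non negative scalar curvature, so Theorem \ref{Cone} and Corollary \ref{Gap} both apply. We obtain the following counterpart of the theorem of Hijazi and Montiel for arbitrary fillings.

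\begin{corollary}
Let $(X,g_+)$ be a Poincar\'e-Einstein manifold of dimension $n+1\geq4$ whose connected conformal infinity carries a non trivial twistor spinor for some spin structure. Choose a representative $h$ with $Ric_h=(n-1)\kappa h$ and $\kappa\in\{0,1\}$. If $X$ is not the hyperbolic space, then
\[
V(X,h)<\kappa\,\frac{\Vol(M,h)}{\omega_n}\,V(\Hn,h_{\mathbb{S}}),
\]
the number $n-1$ is an $L^2$ eigenvalue of the Einstein operator, and the curvature bounds {\rm(\ref{GapIneq})} hold.
\end{corollary}

\begin{thebibliography}{MWYZ}

\bibitem[An]{Anderson} M.~T. Anderson, \emph{$L^2$ curvature and volume renormalization of AHE metrics on 4-manifolds}, Math. Res. Lett. 8 (2001).

\bibitem[BFGK]{BFGK} H.~Baum, T.~Friedrich, R.~Grunewald and I.~Kath, \emph{Twistors and Killing spinors on Riemannian manifolds}, Teubner, 1991.

\bibitem[Be]{Besse} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

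\bibitem[BH]{BiquardHein} O.~Biquard and H.-J. Hein, \emph{The renormalized volume of a 4-dimensional Ricci-flat ALE space}, J. Differential Geom. 123 (2023).

\bibitem[CG]{CaiGalloway} M.~Cai and G.~J. Galloway, \emph{Boundaries of zero scalar curvature in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. 3 (1999).

\bibitem[CQY]{ChangQingYang} S.-Y.~A. Chang, J.~Qing and P.~Yang, \emph{On the topology of conformally compact Einstein 4-manifolds}, Contemp. Math. 350 (2004).

\bibitem[CDLS]{CDLS} P.~T. Chru\'sciel, E.~Delay, J.~M. Lee and D.~N. Skinner, \emph{Boundary regularity of conformally compact Einstein metrics}, J. Differential Geom. 69 (2005).

\bibitem[DW]{DeserWaldron} S.~Deser and A.~Waldron, \emph{Partial masslessness of higher spins in (A)dS}, Nuclear Phys. B 607 (2001).

\bibitem[FG]{FeffermanGraham} C.~Fefferman and C.~R. Graham, \emph{The ambient metric}, Ann. of Math. Stud. 178, Princeton, 2012.

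\bibitem[Go]{Gover} A.~R. Gover, \emph{Almost Einstein and Poincar\'e-Einstein manifolds in Riemannian signature}, J. Geom. Phys. 60 (2010).

\bibitem[Gr]{Graham} C.~R. Graham, \emph{Volume and area renormalizations for conformally compact Einstein metrics}, Rend. Circ. Mat. Palermo Suppl. 63 (2000).

\bibitem[GL]{GrahamLee} C.~R. Graham and J.~M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991).

\bibitem[GMT]{GMT} M.~J. Gursky, S.~E. McKeown and A.~J. Tyrrell, \emph{Self-dual and even Poincar\'e-Einstein metrics in dimension four}, arXiv:2407.08851.

\bibitem[HP]{HawkingPage} S.~W. Hawking and D.~N. Page, \emph{Thermodynamics of black holes in anti-de Sitter space}, Comm. Math. Phys. 87 (1983).

\bibitem[HK]{HeintzeKarcher} E.~Heintze and H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 11 (1978).

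\bibitem[Hi]{Hijazi} O.~Hijazi, \emph{Premi\`ere valeur propre de l'op\'erateur de Dirac et nombre de Yamabe}, C. R. Acad. Sci. Paris 313 (1991).

\bibitem[HM]{HijaziMontiel} O.~Hijazi and S.~Montiel, \emph{Supersymmetric rigidity of asymptotically locally hyperbolic manifolds}, Internat. J. Math. 25 (2014).

\bibitem[Le1]{Lee95} J.~M. Lee, \emph{The spectrum of an asymptotically hyperbolic Einstein manifold}, Comm. Anal. Geom. 3 (1995).

\bibitem[Le2]{Lee06} J.~M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. 183 (2006).

\bibitem[LP]{LeeParker} J.~M. Lee and T.~H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987).

\bibitem[LQS]{LiQingShi} G.~Li, J.~Qing and Y.~Shi, \emph{Gap phenomena and curvature estimates for conformally compact Einstein manifolds}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[Lo]{Loren} J.~Loren, \emph{Sharp Yamabe bounds for spherical three-space forms via four-dimensional Poincar\'e-Einstein compactness}, arXiv:2610.18793.

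\bibitem[MWYZ]{MWYZ} L.~Mazurowski, T.~Wang, X.~Yao and X.~Zhou, \emph{A Poincar\'e-Einstein Liouville theorem and the Yamabe invariant of lens spaces}, arXiv:2611.08957.

\bibitem[Qi]{Qing} J.~Qing, \emph{On the rigidity for conformally compact Einstein manifolds}, Int. Math. Res. Not. (2003).

\bibitem[Ra]{Raulot} S.~Raulot, \emph{Scalar flat compactifications of Poincar\'e-Einstein manifolds and applications}, arXiv:1909.08274.

\bibitem[WY]{WittenYau} E.~Witten and S.-T. Yau, \emph{Connectedness of the boundary in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. 3 (1999).

\end{thebibliography}

\end{document}
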